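\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gen}[1]{\mathcal{L}(#1,\star)}
\newcommand{\eval}{\mathrm{ev}}

\begin{document}

\title[Floer loops and covering spaces]
{Floer loops and covering spaces\\[1ex]
\sc\small Lacets de Floer et revêtements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barraud's theorem that Floer loops generate the
fundamental group of a closed monotone or aspherical symplectic manifold.
It consists of a parity count in the universal cover. As an application,
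the same count, taken with signs, removes the contribution of the base
point from Barraud's lower bound for periodic orbits counted with
multiplicity.

\bigskip

\noindent\textsc{Résumé.}
Nous donnons une preuve courte du théorème de Barraud selon lequel les
lacets de Floer engendrent le groupe fondamental. Elle se réduit à un
argument de parité dans le revêtement universel. Le même argument, avec
des signes, élimine la contribution du point base dans la minoration du
nombre d'orbites périodiques comptées avec multiplicité.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the results}

In Morse theory, the unstable manifolds of dimension $0$ and $1$ form a
graph that carries the whole fundamental group. J.-F.~Barraud \cite{B}
found a counterpart of this graph in Floer theory. Its edges, called
steps, are the arcs of certain $1$-dimensional moduli spaces, and its
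based loops are called Floer loops.

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2n$, either monotone or symplectically aspherical. As in \cite{B}, fix
generic data $(H,J,\star,\chi)$: a non degenerate Hamiltonian, a
compatible time dependent almost complex structure, a base point and a
cutoff function. Let $\Gen{H}$ be the group of Floer loops (definition
\ref{def:loops}). Our purpose is to give a simpler proof of the main
theorem of \cite{B}.

\begin{theorem}[Barraud]\label{thm:onto}
The evaluation homomorphism $\eval:\Gen{H}\to\pi_1(M,\star)$ is
surjective.
\end{theorem}

Equivalently, any two lifts of $\star$ to the universal cover are joined
by a chain of steps. We observe that each connected component of the
lifted graph defines a Floer cocycle modulo $2$. Its value on a lift $p$
of $\star$ is $1$ if the component contains $p$, and $0$ otherwise. Since
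a cocycle takes the same value at both ends of a path, a component
containing one lift contains them all.

The relations can then be read off from those of a Morse function $f$
with a single minimum at $\star$. Let $\Gen{f}$ be the free group on its
critical points of index $1$. Recall that $\pi_1(M,\star)$ is the
quotient of $\Gen{f}$ by the attaching words $\rho_c$ of the critical
points $c$ of index $2$. We denote the quotient map by $\eval$ as well.

\begin{theorem}[Barraud]\label{thm:relations}
There are homomorphisms $\phi:\Gen{H}\to\Gen{f}$ and
$\psi:\Gen{f}\to\Gen{H}$ commuting with $\eval$. For any such pair, and
in particular for the pair used in \cite{B}, evaluation induces an
isomorphism
$$
\Gen{H}/\mathcal{R}\xrightarrow{\ \sim\ }\pi_1(M,\star),
$$
where $\mathcal{R}$ is the normal subgroup generated by the elements
$\psi(\rho_c)$ and $w^{-1}\psi(\phi(w))$, $w\in\Gen{H}$.
\end{theorem}

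Finally, for a capped orbit $y$ of Conley-Zehnder index $1-n$, let
$\nu_J(y)$ be the number of unoriented steps through $y$. Let $\rho(G)$
be the least number of generators of a group $G$. Repeating our count
with signs gives the following estimate.

\begin{theorem}\label{thm:count}
With the sum taken over the capped orbits of Conley-Zehnder index $1-n$,
$$
\sum_y\nu_J(y)\ \geq\ \rho(\pi_1(M)).
$$
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{B} the left hand side has an extra term
$\nu_J(\star)\geq0$, and Barraud asks how essential this term is. Theorem
\ref{thm:count} shows that it can be dropped. It also gives an orbit with
$\nu_J(y)\neq0$ whenever $\pi_1(M)\neq\{1\}$, which is
\cite[Theorem 1.4]{B} and is proved there by a separate argument.
\end{remark}

\subsection*{Relation to earlier proofs and other results}

The proof of theorem \ref{thm:onto} in \cite{B} has two stages. First, a
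Floer loop is built out of a Morse loop by the ``crocodile walk'', an
iteration of upper and lower gluings on twice broken trajectories. Then a
homotopy between the two loops is assembled from suspensions of the
moduli spaces met along the walk. The Lagrangian version by Barraud and
Suárez \cite{BS} has the same two stages, with the homotopy written as a
family of Moore paths. In the stable Morse version by Barraud and Bertuol
\cite{BB}, the walk starts from an arbitrary generic loop.

Our proof of theorem \ref{thm:onto} has neither stage. It uses no twice
broken trajectory, no walk and no homotopy, and the only thing it
retains from the moduli spaces attached to a loop is the parity of their
number of ends. The analytic input is the classical one on which
\cite{B} also rests, and is stated in section \ref{sec:prelim}.

Several of the ideas come from elsewhere. The graph and its evaluation
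map are Barraud's. Floer theory on covering spaces was used by Damian
\cite{D} and by Ono and Pajitnov \cite{OP}, among others, and we lift
moduli spaces as in \cite[section 2.3]{OP}. The closest precedent for our
argument is a remark of Chantraine, reported in the introduction of
\cite{BS}: for an exact Lagrangian cobordism $W$ with end $L$,
surjectivity of $\pi_1(L)\to\pi_1(W)$ can be detected by homology in
degree $0$ with local coefficients. There this serves to avoid Floer
loops. What we add is that the components of the graph of steps are
themselves Floer cocycles, so that the same principle applies to the
graph. The proof of theorem \ref{thm:count} imitates the classical proof
that a map of degree one is onto on fundamental groups.

\subsection{Organization of the paper}

Section \ref{sec:defs} recalls the moduli spaces and Floer loops, and
lifts them to coverings. Theorem \ref{thm:onto} is proved in section
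\ref{sec:generation}. The last two sections, which are independent of
each other, deal with theorems \ref{thm:relations} and \ref{thm:count}.

\section{Main definitions and tools}\label{sec:defs}

\subsection{Preliminaries}\label{sec:prelim}

By an \emph{orbit} we mean a contractible $1$-periodic orbit of $H$ with
a class of capping discs, two cappings being identified when they give
the same Conley-Zehnder index. The \emph{index} of an orbit $z$ is
$\mu_{CZ}(z)+n$, and there are finitely many orbits of each index.
\emph{The letter $x$ always stands for an orbit of index $0$, and $y$ for
an orbit of index $1$.}

The cutoff function $\chi:\R\to[0,1]$ equals $1$ for $s\leq-1$ and $0$
for $s\geq0$. We consider finite energy solutions $u:\R\times S^1\to M$
of
$$
\partial_su+J\big(\partial_tu-\kappa(s)X_{H}(t,u)\big)=0,
$$
where $\kappa$ is one of the functions listed below, and the time
dependence of $J$ is turned off together with the Hamiltonian term. A
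solution converges to an orbit at an end where $\kappa=1$, and to a point
at an end where $\kappa=0$. We require the sphere formed by $u$ and the
cappings of its ends to have Chern number zero. For an orbit $z$ and a
loop $\gamma:[0,1]\to M$ based at $\star$, the moduli spaces are as
follows.
$$
\begin{array}{l|l|l|l|l}
\text{space}&\text{elements}&\kappa(s)&\text{at }-\infty&\text{at }+\infty\\
\hline
\M(y,x)&u\text{ up to translation}&1&y&x\\
\M(z,\emptyset)&u&\chi(s)&z&\text{free}\\
\M(\star,z)&u&\chi(-s)&\star&z\\
\M(\gamma,z)&(\tau,u),\ \tau\in[0,1]&\chi(-s)&\gamma(\tau)&z\\
\M(\star,\emptyset)&(R,u),\ R\geq0&\chi(s-R)\chi(-s-R)&\star&\text{free}
\end{array}
$$
These symbols denote the Gromov-Floer compactifications. Their elements,
broken or not, are called \emph{configurations}.

We use the following standard transversality, compactness and gluing
results for generic data; see \cite{F,FHS,PSS} and
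\cite[section 12.1]{MS}.

\medskip\noindent\textbf{(A)}
The sets $\M(y,x)$, $\M(x,\emptyset)$ and $\M(\star,x)$ are finite. The
spaces $\M(y,\emptyset)$ and $\M(\star,\emptyset)$ are compact
$1$-manifolds, with
\begin{align}
\partial\M(y,\emptyset)&=\bigsqcup_x\M(y,x)\times\M(x,\emptyset),
\label{eq:y}\\
\partial\M(\star,\emptyset)&=\{\star\}\sqcup
\bigsqcup_x\M(\star,x)\times\M(x,\emptyset).
\label{eq:star}
\end{align}
The point $\star$ in \eqref{eq:star} is the constant sphere at $R=0$. (It
is the only solution there, since the area vanishes. It is regular since
$\bar\partial$ on a trivial bundle over the sphere is onto, with the
constants as kernel.)

\medskip\noindent\textbf{(B)}
The group $\pi_1(M,\star)$ is generated by \emph{regular} loops, meaning
loops $\gamma$ such that each $\M(\gamma,y)$ is finite and each
$\M(\gamma,x)$ is a compact $1$-manifold with
\begin{equation}\label{eq:gamma}
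\partial\M(\gamma,x)=\M(\gamma(0),x)\sqcup\M(\gamma(1),x)\sqcup
\bigsqcup_y\M(\gamma,y)\times\M(y,x).
\end{equation}
For instance, one can take the closures of the $1$-dimensional unstable
manifolds of a generic Morse function with a single minimum at $\star$.
For these, \eqref{eq:gamma} is the boundary formula by which the map of
\cite{PSS} is a chain map.

\medskip\noindent\textbf{(C)}
None of the spaces in (A) and (B) contains a sphere bubble. When
configurations converge in one of them, the paths $s\mapsto u(s,0)$,
$s\in[-\infty,+\infty]$, converge uniformly up to reparameterization. The
path of a broken configuration is the concatenation of those of its
pieces.

\subsection{Floer steps and loops}

The following definitions are those of \cite{B}, phrased in terms of a
graph.

\begin{definition}\label{def:loops}
An \emph{augmentation} is an element $\alpha$ of some $\M(x,\emptyset)$.
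A \emph{step} through $y$, or through $\star$, is an oriented component
with non empty boundary of $\M(y,\emptyset)$, or of
$\M(\star,\emptyset)$.

Let $\Gamma$ be the finite graph whose vertices are $\star$ and the
augmentations, and whose oriented edges are the steps. A boundary point
$(\beta,\alpha)$ of a step is attached to the vertex $\alpha$, and the
constant sphere is attached to $\star$.

A \emph{Floer loop} is an edge path in $\Gamma$ from $\star$ to $\star$.
Up to cancelling a step against its reverse, Floer loops form the free
group $\Gen{H}=\pi_1(\Gamma,\star)$.
\end{definition}

The map $u\mapsto u(+\infty)$ is continuous on each step. It takes the
value $\alpha(+\infty)$ at $(\beta,\alpha)$ and the value $\star$ at the
constant sphere. It therefore defines a continuous map
$\eval:\Gamma\to M$, which induces the homomorphism of theorem
\ref{thm:onto}.

\subsection{Lifting to a covering}

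Let $\hat M\to M$ be a connected covering. By orbits and configurations
in $\hat M$ we mean lifts of those in $M$. They form moduli spaces, for
which we keep the same notation. The base point is now replaced by any of
its lifts $p$, and $\gamma$ is any lift of a regular loop, hence a path
between two lifts of $\star$.

\begin{lemma}\label{lem:lift}
In $\hat M$, the spaces $\M(y,\emptyset)$, $\M(p,\emptyset)$ and
$\M(\gamma,x)$ are compact $1$-manifolds with boundaries given by
\eqref{eq:y}, \eqref{eq:star} and \eqref{eq:gamma}. On the first two, the
map $u\mapsto u(+\infty)\in\hat M$ is continuous.
\end{lemma}

\begin{proof}
All our cylinders are null homotopic, so a configuration has exactly one
lift once the lift of either end is prescribed. By (C), the other end of
the lift then depends continuously on the configuration. Prescribing the
negative end identifies $\M(y,\emptyset)$ and $\M(p,\emptyset)$ with the
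corresponding spaces in $M$, and gives the continuity of $u(+\infty)$.

For $\M(\gamma,x)$, lift every configuration of the corresponding space
in $M$ so that it ends at $x$. Then $u(-\infty)$ and $\gamma(\tau)$ are
continuous lifts of the same map to $M$, so they agree on a union of
components. This union is $\M(\gamma,x)$.

In all three cases the boundary consists of the lifts of boundary points
that have the prescribed ends. Sorting the broken ones by the orbit of
$\hat M$ at which they break gives the formulas.
\end{proof}

Definition \ref{def:loops} thus gives a graph $\hat\Gamma$ lying over
$\Gamma$, with a continuous evaluation map to $\hat M$. Its vertices are
the lifts of $\star$ and the augmentations in $\hat M$.

By unique lifting, the sets $\M(x,\emptyset)$, $\bigsqcup_x\M(p,x)$,
$\bigsqcup_x\M(y,x)$ and $\bigsqcup_y\M(\gamma,y)$ are in bijection with
their counterparts in $M$. Hence all the sums below are finite, even when
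the covering is not.

\section{Generation of the fundamental group}\label{sec:generation}

In this section $\#$ denotes the number of elements modulo $2$.

\subsection{The degree of a set of augmentations}

Call a set $S$ of augmentations in $\hat M$ \emph{saturated} if each step
through an orbit of index $1$ has both or neither of its vertices in $S$.
For such a set and a lift $p$ of $\star$, put
$$
c_S(x)=\#\big(S\cap\M(x,\emptyset)\big),\qquad
d_S(p)=\sum_x\#\M(p,x)\,c_S(x).
$$
By \eqref{eq:star}, $d_S(p)$ counts the boundary points of
$\M(p,\emptyset)$ that are attached to $S$.

\begin{lemma}\label{lem:degree}
If $S$ is saturated, then $d_S(p)$ does not depend on $p$.
\end{lemma}

\begin{proof}
The boundary points of $\M(y,\emptyset)$ attached to $S$ come in pairs,
so \eqref{eq:y} gives
$$
\sum_x\#\M(y,x)\,c_S(x)=0\qquad\text{for every }y.
$$
Let $\gamma$ be a lift of a regular loop, going from $p$ to $q$. Since
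$\#\partial\M(\gamma,x)=0$, formula \eqref{eq:gamma} gives
$$
\#\M(q,x)-\#\M(p,x)=\sum_y\#\M(\gamma,y)\,\#\M(y,x)
\qquad\text{for every }x.
$$
Multiplying by $c_S(x)$ and summing over $x$, we get $d_S(q)-d_S(p)=0$.
As $\hat M$ is connected and regular loops generate $\pi_1(M,\star)$, any
two lifts of $\star$ are joined by a sequence of such paths and their
reverses.
\end{proof}

\subsection{Proof of theorem \ref{thm:onto}}

\begin{proof}
Let $\hat M$ be the universal cover and $p_0$ a lift of $\star$. Let $C$
be the component of $p_0$ in $\hat\Gamma$, and $S$ the set of
augmentations in $C$.

Every step has both or neither of its vertices in $C$. Hence $S$ is
saturated, and for each lift $p$ of $\star$, an even number of boundary
points of $\M(p,\emptyset)$ are attached to $C$. By \eqref{eq:star},
these are the points counted by $d_S(p)$, together with the constant
sphere if $p\in C$. Therefore
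$$
d_S(p)=1\iff p\in C.
$$
Since $p_0\in C$, lemma \ref{lem:degree} shows that $C$ contains every
lift of $\star$.

Given $g\in\pi_1(M,\star)$, let $p$ be the end of the lift of $g$
starting at $p_0$. An edge path from $p_0$ to $p$ in $C$ projects to a
Floer loop. The evaluation of this loop lifts to a path from $p_0$ to
$p$, and so represents $g$.
\end{proof}

\begin{remark}
In homological terms, $c_S$ is a Floer cocycle on $\hat M$, and $d_S(p)$
is its value on the image of $p$ under the PSS map. We did not need this
map to be an isomorphism in homology. Only (A), (B) and (C) were used, so
the proof applies in any setting where they hold.
\end{remark}

\section{Relations}\label{sec:relations}

\begin{proof}[Proof of theorem \ref{thm:relations}]
The groups $\Gen{H}$ and $\Gen{f}$ are free and both map onto
$\pi_1(M,\star)$, so $\phi$ and $\psi$ exist. The kernel is computed as
in \cite{B}, by Tietze's argument for changing generators. Clearly
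$\mathcal{R}\subset\ker\eval$. Conversely, if $\eval(w)=1$, then
$\phi(w)$ is a product of conjugates of the $\rho_c^{\pm1}$. Thus
$\psi(\phi(w))\in\mathcal{R}$, and hence $w\in\mathcal{R}$.

It remains to check that the particular pair used in \cite{B} commutes
with $\eval$. There, $\phi$ pushes the evaluation of a Floer loop down
the gradient flow of $f$, which preserves its homotopy class. To describe
$\psi$, let $\gamma$ be the regular loop defined by a critical point $b$
of index $1$, and put
\begin{align*}
N_-&=\M(\gamma(0),\emptyset)\sqcup\M(\gamma(1),\emptyset)\sqcup
\bigsqcup_y\M(\gamma,y)\times\M(y,\emptyset),\\
N_+&=\bigsqcup_x\M(\gamma,x)\times\M(x,\emptyset).
\end{align*}
By \eqref{eq:y}--\eqref{eq:gamma}, $\partial N_-$ consists of
$\partial N_+$ and two constant spheres. Gluing along $\partial N_+$
gives a compact $1$-manifold with two boundary points, hence with a
single arc. The components of $N_-$ met along this arc are steps. They
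are consecutive because the augmentation is constant on each component of
$N_+$. Read from $\gamma(0)$, they form Barraud's loop $\psi(b)$.

By lemma \ref{lem:lift}, the same construction applies to a lift of
$\gamma$ to the universal cover. It gives an edge path from one end of
this lift to the other, which projects step by step to $\psi(b)$. Hence
$\eval(\psi(b))=[\gamma]=\eval(b)$.
\end{proof}

\begin{remark}
The presentation is finite: it is enough to let $w$ run over a basis of
$\Gen{H}$, since two homomorphisms that agree on a basis are equal.
\end{remark}

\section{Application and proof of theorem \ref{thm:count}}

We now use coherent orientations \cite{FH,PSS}. The spaces in (A) and (B)
can be oriented so that \eqref{eq:y}--\eqref{eq:gamma} are equalities of
signed sets, once a minus sign is put before $\{\star\}$ in
\eqref{eq:star} and before the first and third terms on the right of
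\eqref{eq:gamma}. Lifted configurations receive the signs of their
projections, and $\#$ now denotes the signed count.

The two ends of an arc have opposite signs, so lemma \ref{lem:degree} and
its proof hold word for word over $\Z$. Moreover, \eqref{eq:star} gives,
in $M$,
\begin{equation}\label{eq:one}
\sum_x\#\M(\star,x)\,\#\M(x,\emptyset)=1.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:count}]
Let $\Gamma_0\subset\Gamma$ consist of all the augmentations and of the
steps through orbits of index $1$. It has $\sum_y\nu_J(y)$ edges. Form a
connected graph $\Gamma'$ by joining $\star$ to each component of
$\Gamma_0$ by one new edge, and extend $\eval$ over the new edges by
arbitrary paths in $M$. The new edges create no cycle, so the image $K$
of $\pi_1(\Gamma',\star)$ in $\pi_1(M,\star)$ is generated by
$b_1(\Gamma_0)\leq\sum_y\nu_J(y)$ elements. It suffices to show that the
connected covering $\hat M\to M$ associated with $K$ has only one sheet.

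By the choice of $K$, the map $\eval$ lifts to a map
$e:\Gamma'\to\hat M$. Each augmentation $\alpha$ in $M$ has exactly one
lift whose positive end is $e(\alpha)$. Let $S$ be the set of these
lifts. Along a step in $\hat M$ through an orbit of index $1$, the
evaluation map and the pull back of $e$ are lifts of the same path, so
they agree everywhere or nowhere. Thus $S$ is saturated.

Each broken configuration $(\beta,\alpha)$ counted in \eqref{eq:one} has
exactly one lift whose augmentation lies in $S$. Sorting these lifts by
their starting point, we get
$$
\sum_p d_S(p)=1,
$$
where $p$ runs over the lifts of $\star$ and only finitely many terms are
non zero. By lemma \ref{lem:degree}, all the terms are the same integer.
Hence there is exactly one term, and $K=\pi_1(M,\star)$.
\end{proof}

\end{document}
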